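\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\textit{#1.}}{\hfill$\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}_{2}(\mathbb{Z})}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Jacobi forms modulo $p$ and a criterion for congruences between
Eisenstein series and cusp forms for the Weil representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
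\maketitle

\begin{abstract}
\noindent
Let $A$ be a discriminant form with elementary divisors $N_{1},N_{2},\ldots$
in decreasing order, let $k>2$, and put $D=N_{2k-1}N_{2k}\cdots$.
Suppose that $D=1$, or that $k>3$ and $D$ is cube-free.
We prove that each Eisenstein series $E_{\beta}$ of weight $k$ for $A$,
once multiplied by its denominator, is congruent to a cusp form modulo that
denominator. For $k>3$, cube-freeness is also necessary at every prime $p>2k+3$.
\end{abstract}

\section{Introduction}

The Eisenstein series $E_{12}=1+\frac{65520}{691}q+\cdots$ has denominator $691$,
and by Ramanujan's congruence $691E_{12}$ agrees modulo $691$ with a multiple of $\Delta$.
One explanation is that $E_{4}^{3}$ has the same weight and constant term as $E_{12}$,
but no denominator.

Hill \cite{hill} proved a vector valued analogue.
It concerns the discriminant form $A$ of an even lattice of signature $(2,l)$ with $l\ge3$,
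the weight $k=1+l/2$, and the Eisenstein series $E_{0}$ attached to $0\in A$.
All three restrictions come from his method, which interprets a constant term
as the weight of a Borcherds product.
There is, however, an Eisenstein series $E_{\beta}$ for every isotropic element $\beta$
of every discriminant form, in every weight $k>2$ of the right parity.

In this paper we shall study this general case.
The unrestricted generalization turns out to be false, even for Hill's lattices and weights.
The congruences are governed by a single integer $D$, which for a lattice of rank $2k$
is the greatest common divisor of the $2\times2$ minors of a Gram matrix.
For $k>3$ they all hold at a prime $p$ if $p^{3}\nmid D$,
and for $p>2k+3$ the converse is true (Theorem \ref{main}).
In Hill's setting we obtain the congruence for every $E_{\beta}$
as soon as the lattice splits one hyperbolic plane.
In all higher weights we obtain it for every lattice.

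As in \cite{hill}, the congruences are dual to an integrality property
of weakly holomorphic forms.
Hill showed that an integral principal part forces the single coefficient $c(0,0)$ to be integral.
Under our condition on $D$ it forces every coefficient to be integral
(Theorem \ref{integrality}).
The closest result of this kind is that of Sun, Wang and Williams
\cite[Theorem 16.1 and Remark 16.3]{sww}.
They treat Jacobi forms of weight at most $0$, which in our notation requires $A$ to have
at most $2k-4$ generators, and they give a counterexample in weight $10$.
Our theorem concerns Jacobi forms of weights $1$ and $2$,
and locates the point at which integrality breaks down.
We also give a sharp bound on the $2$-rank of $A$ under which the modulus in Hill's theorem
can be doubled (Theorem \ref{halving}).
For lattices splitting two hyperbolic planes this question is dual to the one
settled by Wang and Williams \cite{wangwilliams}.

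The proof does not use orthogonal groups.
A failure of integrality produces a Jacobi form of weight $1$ or $2$
which is holomorphic modulo $p$.
Summing its components along an isotropic line lowers the weight by one.
Discarding the theta functions of a binary lattice $B$ lowers it by one more,
at the price of a denominator $\sqrt{\det B}$ at the other cusps.
Since the principal part is divisible by $p$, we can afford this when $p^{3}\nmid\det B$.
In weight zero a maximum principle shows that certain components vanish.
The form then descends along an isogeny to a lattice of smaller determinant,
and we continue by induction.

\section{Statement of the results}

Let $A$ be a discriminant form, that is, a finite abelian group with a non-degenerate
quadratic form $Q:A\to\Q/\Z$.
We write $(\cdot,\cdot)$ for the bilinear form, $A_{p}$ for the $p$-part of $A$,
and $A^{-}$ for $(A,-Q)$.
By $U(N)$ we mean $(\Z/N)^{2}$ with the form $Q(a,b)=ab/N$.
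Put $e(x)=\exp(2\pi ix)$ and $q=e(\tau)$.
The Weil representation $\varrho=\varrho_{A}$ of $\mathrm{Mp}_{2}(\Z)$
acts on the basis $[\gamma]$ of $\C[A]$ by
$$
	\varrho(T)[\gamma]=e(Q(\gamma))[\gamma],\qquad
	\varrho(S)[\gamma]=\frac{1}{\mathfrak{g}}\sum_{\delta\in A}e(-(\gamma,\delta))[\delta].
$$
Here $T=\left(\sm1101,1\right)$, $S=\left(\sm0{-1}10,\sqrt{\tau}\right)$, and
$\mathfrak{g}=\sum_{\gamma}e(Q(\gamma))=|A|^{1/2}e(\sig A/8)$.
Throughout, $M=\sm abcd$ denotes an element of $\SL$, or a lift of it.
We shall use the following consequence of the formulae of Scheithauer and Str\"omberg
\cite{scheithauer,stromberg}.
\begin{itemize}
	\item[(W)]
	The coefficient $\varrho(M)_{\delta,\gamma}$ of $[\delta]$ in $\varrho(M)[\gamma]$
	is either zero or a root of unity times $|cA|^{-1/2}$.
	It is zero unless $2(\delta-d\gamma)\in cA$.
\end{itemize}

Fix $k\in\frac12\Z$ with $k>2$ and $2k\equiv\sig A\bmod2$,
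and put $\epsilon=i^{2k-\sig A}=\pm1$.
Let $\mathcal{S}_{k,A}\subseteq\mathcal{M}_{k,A}\subseteq\mathcal{M}^{!}_{k,A}$
be the spaces of cusp forms, holomorphic forms and weakly holomorphic forms
of weight $k$ for $\varrho_{A}$.
Their elements have expansions
$$
	f=\sum_{\gamma\in A}f_{\gamma}[\gamma],\qquad
	f_{\gamma}=\sum_{n\in\Z+Q(\gamma)}c(f,n,\gamma)q^{n},\qquad
	f_{-\gamma}=\epsilon f_{\gamma}.
$$
We call a series \emph{integral} if its coefficients lie in $\Z$,
and \emph{$p$-integral} if they lie in $\Z_{(p)}$.
By McGraw's theorem \cite{mcgraw}, each of these spaces has a basis of integral forms.

For $\beta\in A$ with $Q(\beta)=0$, let $E_{\beta}\in\mathcal{M}_{k,A}$
be the Eisenstein series with constant term $[\beta]+\epsilon[-\beta]$.
This is the normalization of \cite{bruinier}.
Its coefficients are rational, by Bruinier and Kuss \cite{bruinierkuss} for $\beta=0$
and by Schwagenscheidt \cite{schwagenscheidt} in general.

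\begin{definition}
	Let $m_{\beta}$ be the least positive integer such that
	$m_{\beta}([\beta]+\epsilon[-\beta])$ is the constant term
	of an integral form in $\mathcal{M}_{k,A}$.
\end{definition}

Suppose that $dE_{\beta}$ is integral, so that $m_{\beta}\mid d$, and let $d'\mid d$.
An integral cusp form $f\equiv dE_{\beta}\bmod d'$ amounts to an integral form
$(dE_{\beta}-f)/d'$ with constant term $(d/d')([\beta]+\epsilon[-\beta])$.
Hence such an $f$ exists precisely when $d'$ divides $d/m_{\beta}$.
Hill's theorem says that $m_{0}=1$ when $A=(L'/L)^{-}$ and $k=1+l/2$
for an even lattice $L$ of signature $(2,l)$.

\begin{definition}
	Write $A\cong\Z/N_{1}\oplus\Z/N_{2}\oplus\cdots$ as a group, with $N_{i+1}\mid N_{i}$,
	and put
	$$
		D=\prod_{i\ge2k-1}N_{i}.
	$$
\end{definition}

Thus $D=1$ if and only if $A$ can be generated by $2k-2$ elements.
Our main result is as follows.

\begin{theorem}
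	\label{main}
	Let $p$ be a prime.
	\begin{itemize}
		\item[(a)]
		Suppose that $p\nmid D$, or that $k>3$ and $p^{3}\nmid D$.
		Then $p\nmid m_{\beta}$ for every isotropic $\beta\in A$.
		\item[(b)]
		Suppose that $k\ge3$ and $p$ is odd, and put $\eta=(1-\epsilon)/2$.
		Then there is an isotropic $\beta\in A$ with
		$$
			v_{p}(m_{\beta})\ge\frac{v_{p}(D)}{2}-1-\frac{k+\eta}{p-1}.
		$$
	\end{itemize}
	In particular, for $k>3$ and $p>2k+3$, all the $m_{\beta}$ are prime to $p$
	if and only if $p^{3}\nmid D$.
\end{theorem}

\begin{corollary}
	\label{congruence}
	Suppose that $D=1$, or that $k>3$ and $D$ is cube-free.
	Let $\beta\in A$ be isotropic and let $dE_{\beta}$ be integral.
	Then there is an integral $f\in\mathcal{S}_{k,A}$ such that for all $n$ and $\gamma$,
	$$
		c(f,n,\gamma)\equiv c(dE_{\beta},n,\gamma)\bmod d.
	$$
\end{corollary}

\begin{example}
	Let $L$ be even of signature $(2,l)$ with $l\ge3$, and let $A=(L'/L)^{-}$.
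	For $k\ge2+l/2$ we have $D=1$.
	For $k=1+l/2$, the corollary applies if $L$ splits a unimodular hyperbolic plane,
	and also if $l\ge5$ and $A$ has square-free exponent.
	On the other hand, if $l\ge4$ and the Gram matrix of $L$ is divisible by $p^{2}$
	for a prime $p>2+l/2$, then in weight $1+l/2$ the congruence fails for some $E_{\beta}$.
	By Hill's theorem, which we do not reprove, it still holds for $E_{0}$.
\end{example}

Part (a) will be deduced from the next theorem.

\begin{theorem}
	\label{integrality}
	Under the hypothesis of Theorem \ref{main}(a),
	every $F\in\mathcal{M}^{!}_{2-k,A^{-}}$ with $p$-integral principal part is $p$-integral.
\end{theorem}

If $\epsilon=1$ and $2\beta=0$, then $E_{\beta}$ has constant term $2[\beta]$,
and one may hope for a congruence modulo $2d$.

\begin{theorem}
	\label{halving}
	In the situation of Corollary \ref{congruence}, suppose that $\epsilon=-1$
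	or that $A_{2}$ can be generated by $2k-5$ elements.
	Then every integral $G\in\mathcal{M}_{k,A}$ is congruent to an integral cusp form
	modulo the greatest common divisor of the coefficients $c(G,0,\gamma)$.
	For every $k>2$, this becomes false if $2k-5$ is replaced by $2k-4$.
\end{theorem}

Two cases are not fully decided by Theorem \ref{main}.
These are the weights $k=\frac52,3$ when $p\mid D$ (see Remark \ref{smallweight}),
and the primes $p\le2k+3$ when $p^{3}\mid D$.
At such primes the criterion can really fail (see Remark \ref{smallprime}).

\section{Weakly holomorphic modular forms}

Fix a prime $p$ for the rest of the paper.
Let $W$ be the free $\Z_{(p)}$-module on the pairs $(n,\gamma)$
with $\gamma\in A$ and $0<n\in\Z+Q(\gamma)$.
For $x\in W$ and $G\in\mathcal{M}_{k,A}$ put
$\langle x,G\rangle=\sum x(n,\gamma)c(G,n,\gamma)$,
and let $W_{0}\subseteq W$ be the annihilator of $\mathcal{S}_{k,A}$.
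By Borcherds' duality theorem \cite[Theorem 3.1]{borcherdsgkz},
for each $x\in W_{0}$ there is a form $F_{x}\in\mathcal{M}^{!}_{2-k,A^{-}}$
whose principal part, meaning the sum of its terms of negative exponent, is
$$
	\sum x(n,\gamma)\,q^{-n}([\gamma]+\epsilon[-\gamma]).
$$
It is unique because its weight is negative.
By McGraw's theorem it therefore has rational coefficients with bounded denominators.
The following lemma is the duality argument of \cite{hill}.

\begin{lemma}
	\label{duality}
	Let $t\in\Q$, and suppose that $t\,c(F_{x},0,\beta)\in\Z_{(p)}$ for all $x\in W_{0}$.
	Then some $p$-integral form in $\mathcal{M}_{k,A}$ has the same constant term as $tE_{\beta}$.
\end{lemma}

\begin{proof}
The form $\sum_{\gamma}F_{x,\gamma}E_{\beta,\gamma}$ has level one and weight two,
so its constant term vanishes.
This gives $\langle x,E_{\beta}\rangle=-c(F_{x},0,\beta)$,
and so $\langle W_{0},tE_{\beta}\rangle\subseteq\Z_{(p)}$.

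Let $\Lambda$ be the lattice of $p$-integral cusp forms.
The map $W\to\mathrm{Hom}(\Lambda,\Z_{(p)})$ has kernel $W_{0}$.
It is onto, since no non-zero element of $\Lambda/p\Lambda$ is annihilated by $W$.
Hence $W=W_{0}\oplus W_{1}$ with $W_{1}$ dual to $\Lambda$.
Choose $f\in\Lambda\otimes\Q$ which pairs with $W_{1}$ in the same way as $tE_{\beta}$.
Then $tE_{\beta}-f$ is $p$-integral.
\end{proof}

\section{Valuations at the cusps}

Extend $v_{p}$ to a valuation $v$ of $\overline{\Q}$,
with valuation ring $\mathcal{O}$ and residue field $\F$.
In this section a modular form is a scalar valued, weakly holomorphic form
on a congruence subgroup, with coefficients in a number field.
Its expansions $f|M$ at all the cusps then have coefficients in a number field
and bounded denominators.
We write $v(f)$ for the least valuation of a coefficient,
and $\bar f$ for the reduction of $f$ when $v(f)\ge0$.
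We say that $\bar f$ is \emph{holomorphic} if it contains no negative power of $q$.

\begin{lemma}
	\label{scalar}
	Let $f$ have integral weight $w\le0$, and let $P\ge1$ be a power of $p$.
	Suppose that $v(f|M)\ge0$ for all $M\in\SL$,
	and that $\overline{f|M}$ is holomorphic for all $M\in\Gamma_{0}(P)$.
	Then $\bar f$ is constant, and it is zero if $w<0$.
\end{lemma}

\begin{proof}
Suppose first that $w=0$ and that $f$ is invariant under $\Gamma_{0}(P)$.
The elementary symmetric functions of the conjugates $f|M$ lie in $\mathcal{O}[j]$,
so $\bar f$ is integral over $\F[j]$.
We now use a device of Serre \cite[\S3]{serre}.
The form $g=\Delta(\tau)^{P}/\Delta(P\tau)$ satisfies $\bar g=1$,
and $v(g|M)>0$ for $M\notin\Gamma_{0}(P)$.
The traces of $fg$ and $g$ from $\Gamma_{0}(P)$ to level one
therefore reduce to $\bar f$ and $1$.
Both traces lie in $\Delta^{P-1}\mathcal{O}[j]$, so $\bar f\in\F(j)$.
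Thus $\bar f\in\F[j]$, and being holomorphic it is constant.

For any $f$ of weight zero, apply this to the elementary symmetric functions
of the conjugates of $f$ under $\Gamma_{0}(P)$.
It shows that $\bar f$ is algebraic over $\F$, hence constant.
If $w<0$, the reduction of $f^{12}\Delta^{-w}$ is constant
and has only positive exponents, so it is zero.
\end{proof}

For $\Gamma_{0}(p)$ the next bound goes back to Deligne and Rapoport
\cite[VII.3]{delignerapoport}.

\begin{lemma}
	\label{gap}
	Let $f\ne0$ be a holomorphic modular form of weight $k$.
	Let $v_{\infty}$ and $v_{0}$ be the minima of $v(f|M)$
	over the matrices with $p\mid c$ and with $p\nmid c$ respectively.
	Then $v_{\infty}-v_{0}\le kp/(p-1)$.
\end{lemma}

\begin{proof}
Scale $f$ so that $v_{0}=0$, and suppose that $v_{\infty}>kp/(p-1)$.
The form $g=p^{12p}\Delta(p\tau)^{p}/\Delta(\tau)$ has weight $12(p-1)$.
If $p\nmid c$, then $g|M=\Delta((\tau+b')/p)^{p}/\Delta(\tau)$ for some integer $b'$,
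so $g^{-1}|M$ reduces to $1$.
If $p\mid c$, then $v(g^{-1}|M)=-12p$.
Choose positive integers $x,y$ with $4\mid x$ and
$$
	\frac{k}{12(p-1)}<\frac{y}{x}<\frac{v_{\infty}}{12p}.
$$
Then $h=f^{x}g^{-y}$ has negative weight.
The reduction of $h|M$ is zero if $p\mid c$, and is that of $(f|M)^{x}$ otherwise.
By Lemma \ref{scalar} with $P=1$ all these reductions vanish, contrary to $v_{0}=0$.
\end{proof}

\section{Jacobi forms}

Let $K$ be a positive definite even lattice with quadratic form $Q$,
and put $K_{p}=K\otimes\Z_{p}$.
The theta functions
$$
	\theta_{\gamma}(\tau,z)=\sum_{\ell\in\gamma}q^{Q(\ell)}e((\ell,z)),
	\qquad\gamma\in K'/K,
$$
transform with weight $\frac12\rk K$ under $\varrho_{K'/K}$.
A \emph{Jacobi form} will mean a weakly holomorphic Jacobi form $\phi$
of integral weight $w$ and index $K$ on a congruence subgroup,
with coefficients in a number field.
Its \emph{components} $h^{M}_{\gamma}$ are the modular forms
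of weight $w-\frac12\rk K$ defined by
$$
	\phi|M=\sum_{\gamma\in K'/K}h^{M}_{\gamma}(\tau)\,\theta_{\gamma}(\tau,z).
$$
We omit $M$ when it is the identity.
For $\lambda,\mu\in K\otimes\Q$ the function
\begin{equation}
	\label{torsion}
	\phi_{\lambda,\mu}(\tau)=q^{Q(\lambda)}\phi(\tau,\lambda\tau+\mu)
	=\sum_{\ell\in K'}h_{\ell}(\tau)\,q^{Q(\ell+\lambda)}e((\ell,\mu))
\end{equation}
is a modular form of weight $w$.
Moreover $\phi_{\lambda,\mu}|M$ is a root of unity times
$(\phi|M)_{a\lambda+c\mu,\,b\lambda+d\mu}$ (see \cite[\S1]{eichlerzagier}).
Such specializations were used to study Jacobi forms modulo $p$ in \cite{richterraum}.

\begin{lemma}
	\label{maximum}
	Let $K\ne0$ and $w\le0$, and let $P\ge1$ be a power of $p$.
	Suppose that the principal parts of the $h^{M}_{\gamma}$ have valuation $\ge0$ for all $M$,
	and valuation $>0$ for $M\in\Gamma_{0}(P)$.
	Then $v(h_{\gamma})>0$ for all $\gamma$.
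\end{lemma}

\begin{proof}
Assume first that $v(h^{M}_{\gamma})\ge0$ for all $M$ and $\gamma$.
Choose $\lambda\in K\otimes\Q$ outside $K'$.
By Lemma \ref{scalar}, each $\phi_{\lambda,\mu}$ has constant reduction.
By (\ref{torsion}) this reduction has only positive exponents, so it is zero.
Let $\ell_{0}\in K'$ and let $t$ be a positive integer prime to $p$.
Averaging $e(-(\ell_{0},\mu))\phi_{\lambda,\mu}$ over $\mu\in t^{-1}K/K$ gives
$$
	\sum_{\ell\in\ell_{0}+tK'}\bar h_{\ell}\,q^{Q(\ell+\lambda)}=0.
$$
Letting $t\to\infty$, we find that $\bar h_{\ell_{0}}=0$.

If the minimum of the $v(h^{M}_{\gamma})$ were negative,
we could scale $\phi$ to make it zero.
All the principal parts would then have positive valuation.
The first case, applied to each $\phi|M$ with $P=1$, would give a contradiction.
\end{proof}

We next recall the algebraic description of Jacobi forms (see \cite{kramer}).
Let $\nu\ge3$ be prime to $p$, and let $R=\mathcal{O}\cap\Q(e(1/\nu))$.
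This is a discrete valuation ring with uniformizer $p$.
Let $Y/R$ be the smooth affine modular curve for $\Gamma(\nu)$,
whose fibres are geometrically connected.
Let $\mathcal{E}\to Y$ be the universal elliptic curve and $\omega$ its Hodge bundle.
If $Q=\sum_{i\le j}b_{ij}x_{i}x_{j}$ in a basis of $K$, put
$$
	\mathcal{L}_{K}=\bigotimes_{i\le j}\mathrm{pr}_{ij}^{*}\mathcal{P}^{\,b_{ij}}
	\quad\hbox{on }\mathcal{E}\otimes K,
$$
where $\mathcal{P}$ is the rigidified Poincar\'e bundle on $\mathcal{E}\times\mathcal{E}$,
with the sign that makes it ample on the diagonal.
The bundle $\mathcal{L}_{K}$ is relatively ample and is functorial in $K$.
Its direct image $\mathcal{V}_{K}$ on $Y$ is a vector bundle
whose formation commutes with base change.

Over $\C$, the sections of $\mathcal{V}_{K}\otimes\omega^{w}$
are the weakly holomorphic Jacobi forms on $\Gamma(\nu)$.
The expansions $\sum h^{M}_{\gamma}\theta_{\gamma}$ are their values on the Tate curve
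with its various level structures.
These values make sense with coefficients in any $R$-module
\cite[Chapter II]{faltingschai}, and
\begin{equation}
	\label{exponents}
	\hbox{the exponents of $h^{M}_{\gamma}$ lie in $-Q(\gamma)+\nu^{-1}\Z$.}
\end{equation}
The $q$-expansion principle holds as in \cite[\S1.6]{katz}:
a section is determined by any one expansion,
and a complex section is defined over $R$ if that expansion has coefficients in $R$.

\begin{definition}
	A \emph{holomorphic Jacobi form modulo $p$} of weight $w$ and index $K$
	is a section of $\mathcal{V}_{K}\otimes\omega^{w}$ over $\bar Y=Y\otimes R/p$,
	for some $\nu$, such that no $h^{M}_{\gamma}$ contains a negative power of $q$.
\end{definition}

Since $Y$ is affine, such a section lifts to a Jacobi form over $R$,
and all the principal parts of the lift are divisible by $p$.
Note also that a form of index $K$ is a form of index $K_{0}$
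for any sublattice $K_{0}$ of finite index, with the same set of non-zero components.

\section{Changing the index in characteristic $p$}

In this section we work over $\bar Y$.
Let $\Fr:\mathcal{E}\to\mathcal{E}^{(p)}$ be the Frobenius isogeny.
Let $\mathcal{G}=\mathcal{E}[p]/\ker\Fr$ be the kernel of the dual isogeny
$\mathcal{E}^{(p)}\to\mathcal{E}$.
On the Tate curve, $\ker\Fr=\mu_{p}$ and $\mathcal{G}=\Z/p$.

\begin{lemma}
	\label{unipotent}
	Suppose that $\mathcal{G}^{t}$ acts linearly on a vector bundle $\mathcal{W}$ on $\bar Y$,
	and let $\phi$ be a non-zero section of $\mathcal{W}\otimes\omega^{w}$.
	Let $\sigma_{1},\ldots,\sigma_{t}$ be the standard generators
	of $\mathcal{G}^{t}$ on a Tate curve.
	Let $e$ be the largest total degree of a monomial in the $\sigma_{i}-1$
	which does not annihilate $\phi$.
	Then there is a non-zero $\mathcal{G}^{t}$-invariant section
	of $\mathcal{W}\otimes\omega^{w-e}$,
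	whose value on each Tate curve is a monomial of degree $e$ applied to $\phi$.
\end{lemma}

\begin{proof}
The Cartier dual of $\mathcal{G}$ is $\ker\Fr$.
Hence $\mathcal{W}$ is a module over the coordinate ring of $(\ker\Fr)^{t}$,
and the invariants are the sections annihilated by the augmentation ideal $I$.
This ideal is nilpotent, and $I/I^{2}=\omega^{\oplus t}$.
On a Tate curve it is generated by the $\sigma_{i}-1$,
whose classes in $I/I^{2}$ are the canonical differentials.
Each Tate curve lies over the generic point of $\bar Y$,
so $I^{e}\phi\ne0$ and $I^{e+1}\phi=0$.
Acting on $\phi$ therefore gives a non-zero map
$$
	\mathrm{Sym}^{e}(\omega^{\oplus t})\to I^{e}/I^{e+1}
	\to\mathcal{W}^{\mathcal{G}^{t}}\otimes\omega^{w}.
$$
The source is a sum of copies of $\omega^{e}$, one for each monomial.
Restrict the map to a copy on which it is non-zero.
\end{proof}

\begin{proposition}
	\label{descent}
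	Let $\phi\ne0$ be a holomorphic Jacobi form modulo $p$ of weight $w$ and index $K$.
	Let $K^{+}$ be an even lattice with $K\subseteq K^{+}\subseteq p^{-1}K$.
	Then there is a non-zero holomorphic Jacobi form modulo $p$
	\begin{itemize}
		\item[(i)]
		of index $K^{+}$ and weight at most $w$,
		if $h_{\gamma}=0$ for all $\gamma\notin(K^{+})'$;
		\item[(ii)]
		of index $K(1/p)=(K,Q/p)$ and weight at most $pw$, if $Q(K)\subseteq p\Z$.
	\end{itemize}
	If the hypothesis of (ii) holds and that of (i) fails,
	then the weight in (ii) can be taken to be at most $pw-(p-1)$.
\end{proposition}

\begin{proof}
(i) Write $K^{+}/K\cong(\Z/p)^{t}$.
The isogeny $\mathcal{E}\otimes K\to\mathcal{E}\otimes K^{+}$ has kernel $\mathcal{E}[p]^{t}$
and pulls $\mathcal{L}_{K^{+}}$ back to $\mathcal{L}_{K}$.
So $\mathcal{E}[p]^{t}$ acts on $\mathcal{V}_{K}$,
and by flat descent the invariants are $\mathcal{V}_{K^{+}}$.
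On the Tate curve, $(\ker\Fr)^{t}$ is the kernel of
$\mathbb{G}_{m}\otimes K\to\mathbb{G}_{m}\otimes K^{+}$.
Its character group is $K'/(K^{+})'$,
and it acts on $\theta_{\gamma}$ through the class of $\gamma$.
Thus $\phi$ is fixed by $(\ker\Fr)^{t}$ at the generic point of $\bar Y$, hence everywhere.

The invariants of $(\ker\Fr)^{t}$ form a torsion-free sheaf $\mathcal{W}$
on a smooth curve, so $\mathcal{W}$ is a vector bundle, and $\mathcal{G}^{t}$ acts on it.
On a Tate curve, $\lambda\in K^{+}/K=\mathcal{G}^{t}$ sends $\theta_{\gamma}$ to
$$
	q^{Q(\lambda)}e((\lambda,z))\,\theta_{\gamma}(\tau,z+\lambda\tau)
	=\theta_{\gamma+\lambda}(\tau,z).
$$
Lemma \ref{unipotent} now gives a non-zero form of index $K^{+}$ and weight $w-e$.
Its components at each cusp are linear combinations of those of $\phi$,
so it is holomorphic.

(ii) Pull $\phi$ back by the absolute Frobenius of $\bar Y$.
This gives a non-zero section of $\mathcal{W}\otimes\omega^{pw}$,
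where $\mathcal{W}$ is now the bundle $\mathcal{V}_{K}$ of the curve $\mathcal{E}^{(p)}$.
Its expansions are $\sum(h^{M}_{\gamma})^{p}\,\theta_{\gamma}(p\tau,z)$.
An isogeny of degree $p$ pulls $\mathcal{P}$ back to $\mathcal{P}^{p}$,
so $\mathcal{E}^{(p)}\otimes K\to\mathcal{E}\otimes K$
pulls $\mathcal{L}_{K(1/p)}$ back to $\mathcal{L}_{K}$.
Therefore $\mathcal{G}\otimes K$ acts on $\mathcal{W}$ with invariants $\mathcal{V}_{K(1/p)}$.
On a Tate curve, $\mu\in K/pK$ sends $\theta_{\gamma}(p\tau,z)$ to
$$
	q^{Q(\mu)/p}e((\mu,z)/p)\,\theta_{\gamma}(p\tau,z+\mu\tau)
	=\theta_{\gamma+\mu/p}(p\tau,z).
$$
As before, Lemma \ref{unipotent} gives a non-zero holomorphic form, now of weight $pw-e$.

Finally, suppose that $h_{\gamma}\ne0$ and $(\gamma,\lambda)\notin\Z$
for some $\lambda\in K^{+}$.
We have $Q(\gamma+i\lambda)\equiv Q(\gamma)+i(\gamma,\lambda)\bmod\Z$.
By (\ref{exponents}), the series $h_{\gamma+i\lambda}$ for $0\le i<p$
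have disjoint sets of exponents, so their sum is non-zero.
If $\sigma$ denotes the action of $\mu=p\lambda$, it follows that
$(\sigma-1)^{p-1}=1+\sigma+\cdots+\sigma^{p-1}$ does not annihilate our section.
Hence $e\ge p-1$.
\end{proof}

\section{Jacobi forms of small weight modulo $p$}

\begin{proposition}
	\label{split}
	Suppose that $K_{p}$ contains a non-degenerate sublattice $X$ of even rank with
	$$
		2w\le\rk X<\rk K,\qquad X'/X\cong U(N)\oplus C,\qquad|C|\le p^{2},
	$$
	where $N\ge1$ is a power of $p$.
	Then every holomorphic Jacobi form modulo $p$ of weight $w$ and index $K$ is zero.
\end{proposition}

\begin{proof}
Vectors of $K$ which are $p$-adically close to a basis of $X$
span a lattice $K_{2}$ with $K_{2}\otimes\Z_{p}\cong X$.
Passing to a sublattice of finite index,
we may assume that $K=K_{1}\oplus K_{2}$ with $K_{1}\ne0$.
We use induction on $N$.

Let $\phi$ be a lift of the given form to $R$, and put $\varrho=\varrho_{K_{2}'/K_{2}}$.
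For a vector $u=\sum u_{\delta}[\delta]$ in $\Z[K_{2}'/K_{2}]$, the function
$$
	\psi=\sum_{\gamma\in K_{1}'/K_{1}}
	\Big(\sum_{\delta}u_{\delta}h_{\gamma+\delta}\Big)\theta_{\gamma}
$$
is a Jacobi form of index $K_{1}$ and weight $w-\frac12\rk X\le0$.
This follows from the transformation law of the theta functions of $K_{2}$,
which also shows that the components of $\psi|M$ are
$\sum_{\delta}(\varrho(M)^{-1}u)_{\delta}\,h^{M}_{\gamma+\delta}$.

Take $u=\sum_{b\bmod N}[\delta+(0,b)]$,
where $\delta\in K_{2}'/K_{2}$ is arbitrary and $(0,b)\in U(N)$.
This is a tensor product of three vectors,
belonging to $U(N)$, to $C$, and to the part of $K_{2}'/K_{2}$ prime to $p$.
The first is one of the vectors $u_{x,y}=\sum_{b}e(by/N)[(x,b)]$.
These are permuted by $\SL$, because
$$
	\varrho_{U(N)}(T)u_{x,y}=u_{x,x+y},\qquad\varrho_{U(N)}(S)u_{x,y}=u_{y,-x}.
$$
To the other two factors we apply (W).
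We find that the entries of $\varrho(M)^{-1}u$ have valuation at least $-\frac12v(|cC|)$.
This bound is at least $-1$, and it is $0$ if $p^{2}\mid c$.
The principal parts of the $h^{M}_{\gamma}$ are divisible by $p$,
so Lemma \ref{maximum} applies to $\psi$ with $P=p^{2}$. It gives
$$
	\sum_{b\bmod N}\bar h_{\gamma+(0,b)}=0\qquad\hbox{for all }\gamma\in K'/K.
$$
If $N=1$, we are done.

Let $N>1$, and let $x$ be the first coordinate of the $U(N)$-component of $\gamma$.
We have $Q(\gamma+(0,b))=Q(\gamma)+xb/N$.
If $p\nmid x$, then by (\ref{exponents}) the terms of the sum have disjoint sets of exponents,
so $\bar h_{\gamma}=0$.
This is the hypothesis of Proposition \ref{descent}(i) for $K^{+}=K_{1}\oplus K_{2}^{+}$,
where $K_{2}^{+}/K_{2}$ is generated by the isotropic element $(0,N/p)$.
The $p$-part of the discriminant form of $K_{2}^{+}$ is $U(N/p)\oplus C$.
So a non-zero $\bar\phi$ would contradict the inductive hypothesis.
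\end{proof}

\begin{theorem}
	\label{vanishing}
	Every holomorphic Jacobi form modulo $p$ of weight $w$ and index $K$
	is zero in each of the following cases.
	\begin{itemize}
		\item[(a)]
		$w\le2$, $\rk K\ge5$, and $K_{p}$ contains a binary lattice $B$
		with $p^{3}\nmid\det B$ whose orthogonal complement is isotropic.
		\item[(b)]
		$w\le1$ and $\rk K\ge3$.
	\end{itemize}
\end{theorem}

\begin{proof}
An isotropic $\Z_{p}$-lattice contains a plane $H$ with Gram matrix $\sm0NN0$
for some power $N$ of $p$, and $H'/H\cong U(N)$.
In case (a), apply Proposition \ref{split} with $X=H\oplus B$.
In case (b), if $K_{p}$ is isotropic, take $X=H$.

There remains case (b) with $V=K\otimes\Q_{p}$ anisotropic.
The sets
$$
	L_{m}=\{x\in V:Q(x)\in p^{m}\Z_{p}\}
$$
are then lattices \cite[91:1]{omeara}, and $pL_{m}=L_{m+2}$.
Passing to a sublattice, we may assume that $K_{p}=L_{m}$ with $m\ge0$.
We use induction on $m$, for all such $K$ and all $w\le1$ at once.

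Let $m=0$.
An anisotropic ternary space over $\Q_{p}$ is similar to the space of pure quaternions
in the quaternion division algebra.
So $V$ contains a plane on which $Q$ is a constant times the norm form
of the unramified quadratic extension of $\Q_{p}$.
We may take the constant to have valuation $0$ or $1$.
The ring of integers of the extension is then a binary lattice $X\subseteq L_{0}$
with $|X'/X|\le p^{2}$, and Proposition \ref{split} applies with $N=1$.

Let $m\ge1$, and suppose that there is a non-zero form.
Let $K^{+}$ agree with $L_{m-1}$ at $p$ and with $K$ at the other primes.
Proposition \ref{descent} gives a non-zero form
either of index $K^{+}$ and weight at most $1$,
or of index $K(1/p)$ and weight at most $pw-(p-1)\le1$.
Both lattices are of the same kind as $K$, with $m-1$ in place of $m$.
This is a contradiction.
\end{proof}

\section{Proofs of the main results}

Let $r$ be the least number of generators of $A_{p}$.
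There is an even $\Z_{p}$-lattice of rank $r$ with discriminant form $A_{p}$
\cite[Theorem 1.9.1]{nikulin}.
If $p=2$, then $r\equiv\sig A\equiv2k\bmod2$.
Adding a unimodular lattice, we obtain for any $p$ such a $\Z_{p}$-lattice
of any rank $r'\ge r$ with $r'\equiv2k\bmod2$.
Approximate its Gram matrix by an integer matrix with very large even diagonal entries.
This gives a positive definite even lattice $K$ of rank $r'$ with $(K'/K)_{p}=A_{p}$.

Write $A=A_{p}\oplus A'$ and $K'/K=A_{p}\oplus A''$.
Let $\varrho'$ and $\varrho''$ be the Weil representations of $(A')^{-}$ and $A''$.
The representations of $A_{p}$ and $A_{p}^{-}$ are dual.
So for $F\in\mathcal{M}^{!}_{2-k,A^{-}}$ with rational coefficients, the function
$$
	\phi^{F}=\sum_{\gamma\in A_{p}}F_{\gamma}\theta_{\gamma}
$$
is a Jacobi form of index $K$ and weight $w=2-k+r'/2$, with components
\begin{equation}
	\label{components}
	h^{M}_{\gamma+\delta}
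	=\varrho''(M)_{0,\delta}\sum_{\alpha\in A'}\varrho'(M)_{0,\alpha}F_{\gamma+\alpha},
	\qquad\gamma\in A_{p},\ \delta\in A''.
\end{equation}
The discriminant form $(A')^{-}\oplus A''$ has even signature and order prime to $p$.
Hence, for a suitable $\nu$ prime to $p$, the representation $\varrho'\otimes\varrho''$
is trivial on $\Gamma(\nu)$ and has entries in $R$.
\medskip

\begin{proof}[Proof of Theorem \ref{integrality}]
As in Section 3, $F$ has rational coefficients with bounded denominators.
Suppose that it is not $p$-integral,
and multiply it by the least power of $p$ which makes it so.
Its principal part is now divisible by $p$.
By (\ref{components}), $\phi^{F}$ reduces to a holomorphic Jacobi form modulo $p$.
The same holds for $\sum_{\gamma\in A_{p}}F_{\gamma+\alpha_{0}}\theta_{\gamma}$
for any $\alpha_{0}\in A'$, whose components are given by (\ref{components})
with $\varrho'(M)_{\alpha_{0},\alpha}$ in place of $\varrho'(M)_{0,\alpha}$.
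At least one of these reductions is non-zero.

If $p\nmid D$, we may take $r'=2k-2\ge3$.
Then $w=1$, which contradicts Theorem \ref{vanishing}(b).

If $v_{p}(D)\in\{1,2\}$, then $r\in\{2k-1,2k\}$. Take $r'=2k$, so that $w=2$.
The elementary divisors of $K_{p}$ are the $p$-parts of $N_{1},\ldots,N_{2k}$.
For odd $p$, a diagonalization of $K_{p}$ gives a binary summand $B$
with $v_{p}(\det B)=v_{p}(D)$.
For $p=2$ we have $r=2k$, so $v_{2}(N_{2k-1})=v_{2}(N_{2k})=1$.
The first Jordan component of $K_{p}$ is then $2$-modular of rank at least $2$,
and it has a binary summand $B$ with $v_{2}(\det B)=2$.
In both cases $B^{\perp}$ has rank $2k-2\ge5$, so it is isotropic.
This contradicts Theorem \ref{vanishing}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Theorem \ref{integrality} every $F_{x}$ is $p$-integral.
Apply Lemma \ref{duality} with $t=1$, and clear the denominator, which is prime to $p$.
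\end{proof}

\begin{remark}
	\label{smallweight}
	The hypothesis $k>3$ served only to make $B^{\perp}$ isotropic.
	Theorems \ref{main}(a) and \ref{integrality} therefore also hold
	for $k=\frac52,3$ and $p^{3}\nmid D$ whenever $B^{\perp}$ is isotropic,
	for instance when $p$ is odd and $pA_{p}=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We may assume that $p\mid D$.
Let $r_{j}$ be the number of $N_{i}$ divisible by $p^{j}$,
and let $s\ge1$ be maximal with $r_{s}\ge2k-1$. Then
\begin{equation}
	\label{vD}
	v(D)=\sum_{j=1}^{s}(r_{j}-2k+2).
\end{equation}

We first reduce to the case $p^{s+1}A_{p}=0$.
As $p$ is odd, $A_{p}$ is an orthogonal sum of cyclic groups.
If one of them has order $p^{j}$ with $j\ge s+2$, its subgroup $H$ of order $p$ is isotropic.
Passing to $H^{\perp}/H$ replaces $j$ by $j-2$, which changes neither $s$ nor $v(D)$.
Summing components over the cosets of $H$ in $H^{\perp}$
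maps integral forms for $A$ to integral forms for $H^{\perp}/H$.
So $m_{\beta+H}$ divides $m_{\beta}$ for isotropic $\beta\in H^{\perp}$,
and it is enough to treat $H^{\perp}/H$.

Since $r_{s}\ge5$, for some $j\in\{s,s+1\}$ the Jordan component of exponent $p^{j}$
has rank at least $3$. It therefore has $U(p^{j})$ as an orthogonal summand.
In this summand put $\beta=(1,0)$ and $\delta=(0,p^{j-1})$.
Let $G$ be an integral form with constant term $m_{\beta}([\beta]+\epsilon[-\beta])$.
Let $\nu$ be prime to $p$ and divisible by $8$ and by the level of $A'$.
Put $P=p^{s-1}$ and
$$
	g(\tau)=G_{\delta}(\tau/P),\qquad f(\tau)=\sum_{t=0}^{P-1}g(\tau+\nu t).
$$
We shall apply Lemma \ref{gap} to $f$.

Let $\Gamma=\Gamma(\nu)\cap\Gamma_{1}(p)\cap\Gamma_{0}(p^{2})$,
and let $\Gamma'$ be its subgroup of index $P$ defined by $P\mid b$.
Put $\theta=\sum_{n\in\Z}q^{n^{2}}$.
As $\delta$ is isotropic of order $p$, the quotient $G_{\delta}/\theta^{2k}$
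is invariant under $\Gamma_{0}(p^{s+1})\cap\Gamma_{1}(p\nu)$
(see \cite[Theorem 5.4]{borcherdsreflection} or \cite{stromberg}).
Also $\theta(\tau/P)/\theta(\tau)$ is invariant under $\Gamma'$.
Hence $g/\theta^{2k}$ is invariant under $\Gamma'$,
and $f/\theta^{2k}$ is its trace to $\Gamma$.

Let $M$ satisfy $p\mid c$.
The matrix $MT^{\nu}M^{-1}$ lies in $\Gamma$,
and its upper right entry $\nu a^{2}$ is prime to $p$.
So its first $P$ powers represent $\Gamma'\backslash\Gamma$,
and its $P$-th power lies in $\Gamma'$.
Since $\theta|M$ has period $4$, it follows that $g|M$ has period $\nu P$ and that
$$
	(f|M)(\tau)=\sum_{t=0}^{P-1}(g|M)(\tau+\nu t).
$$
This is $P$ times a subseries of $g|M$.
Now $\sm100PM=M'\sm1{b'}0P$, where $M'\in\SL$ has lower left entry $Pc$.
Therefore $g|M=\pm(G_{\delta}|M')((\tau+b')/P)$.
As $p^{s}\mid Pc$, property (W) gives $v(g|M)\ge-r_{s+1}/2$. Thus
$$
	v_{\infty}\ge s-1-\tfrac12r_{s+1}.
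$$

Next we compute the constant term of $f|S$.
A term with $0<t<P$ contributes a multiple of the constant term of $G_{\delta}$
at the cusp $\nu t/P$, whose denominator is divisible by $p$.
Such terms occur only if $s\ge2$, and then $\delta\in pA$ while $\beta\notin pA$.
By (W) these contributions vanish.
The term $t=0$ is $P^{k}(G_{\delta}|S)(P\tau)$, with constant term
$$
	P^{k}\mathfrak{g}^{-1}m_{\beta}\big(e(-1/p)+\epsilon\,e(1/p)\big).
$$
So $f\ne0$, and
$$
	v_{0}\le(s-1)k-\tfrac12(r_{1}+\cdots+r_{s+1})+v(m_{\beta})+\frac{\eta}{p-1}.
$$
Combining the two estimates with (\ref{vD}) and Lemma \ref{gap}, we obtain
$$
	\frac{v(D)}{2}+k-1-v(m_{\beta})-\frac{\eta}{p-1}
	\le v_{\infty}-v_{0}\le k+\frac{k}{p-1}.
$$
This is the required inequality.
Its lower bound for $v(m_{\beta})$ is positive when $v(D)\ge3$ and $p>2k+3$.
\end{proof}

\begin{remark}
	\label{smallprime}
	Some restriction on $p$ is needed in the last statement of Theorem \ref{main}.
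	Let $p$ be odd, let $k\ge3p$ be an integer, and let $A_{p}\cong(\Z/p)^{2k+2}$,
	so that $v_{p}(D)=4$.
	Take $r'=2k+2$, so that $w=3$.
	If integrality failed, Proposition \ref{descent}(ii) would give a non-zero form
	of weight at most $3p$ whose index $K(1/p)$ has determinant prime to $p$.
	The components of a lift have weight at most $3p-k-1<0$,
	so they vanish modulo $p$ by (W) and Lemma \ref{scalar}.
	Hence all the $m_{\beta}$ are prime to $p$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{halving}]
Let $d$ be the greatest common divisor in question; we may assume $d\ne0$.
It suffices to find an integral form $G_{1}$ with the same constant term as $G/d$,
for then $G-dG_{1}$ is the required cusp form.
All the $m_{\beta}$ equal $1$, which settles the case $\epsilon=-1$.
For $\epsilon=1$ we must also attain $[\beta]$ for each isotropic $\beta$ with $2\beta=0$.
As $2[\beta]$ is attained, an odd multiple of $[\beta]$ is enough.
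So take $p=2$.
By Lemma \ref{duality} with $t=\frac12$,
it suffices to show that $\bar F_{\beta}=0$ for every $F=F_{x}$.

By Theorem \ref{integrality}, $F$ is $2$-integral.
By construction, $\bar F_{\gamma}$ is holomorphic whenever $2\gamma=0$.
Take $r'=r\le2k-5$, so that $\phi=\phi^{F}$ has negative weight.
(If $r=0$, then $\phi$ is simply $F_{0}$.)
The coefficients $\varrho'(M)_{0,\alpha}$ and $\varrho''(M)_{0,\delta}$
are even functions of $\alpha$ and $\delta$, and $A'$ has odd order.
So (\ref{components}) shows that $h^{M}_{-\gamma}=h^{M}_{\gamma}$ for all $\gamma$,
and that $\bar h^{M}_{\gamma}$ is a constant multiple of $\bar F_{\gamma}$ when $2\gamma=0$.

Let $\lambda,\mu\in K'\cap\frac12K$.
In the sum (\ref{torsion}) for $(\phi|M)_{\lambda,\mu}$,
the terms indexed by $\ell$ and $-\ell-2\lambda$ are equal.
Modulo $2$ only the term $\ell=-\lambda$ survives,
so the reduction is $\bar h^{M}_{\lambda}$, which is holomorphic.
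Now let $\lambda$ represent $\beta$.
Lemma \ref{scalar} applies to $\phi_{\lambda,0}$,
and gives $\bar F_{\beta}=\bar\phi_{\lambda,0}=0$.

For the last assertion we use the forms of \cite{wangwilliams}.
Let $r=2k-4$, let $K=\Z^{r}$ with $Q(x)=4\sum x_{i}^{2}$, and let $A=K'/K$.
Then $D=1$ and $\epsilon=1$.
Consider the integral weak Jacobi form
$$
	\phi_{0,4}(\tau,z)=\vartheta(\tau,3z)/\vartheta(\tau,z)=e(z)+1+e(-z)+O(q)
$$
of weight $0$ and index $4$, where $\vartheta$ is the odd Jacobi theta function.
Let $F\in\mathcal{M}^{!}_{2-k,A^{-}}$ be the vector of components
of $\prod_{i}\phi_{0,4}(\tau,z_{i})$.
Then $c(F,0,0)=1$, and $F_{\gamma}$ has no pole when $2\gamma=0$.
If an integral $G_{1}\in\mathcal{M}_{k,A}$ had constant term $[0]$,
the weight two form $\sum_{\gamma}F_{\gamma}G_{1,\gamma}$
would have an odd constant term, which is impossible.
So an integral form with constant term $2[0]$, which exists by Theorem \ref{main}(a),
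is not congruent to a cusp form modulo $2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{borcherdsgkz}
R.~E.~Borcherds, The Gross--Kohnen--Zagier theorem in higher dimensions,
\textit{Duke Math. J.} 97 (1999).

\bibitem{borcherdsreflection}
R.~E.~Borcherds, Reflection groups of Lorentzian lattices,
\textit{Duke Math. J.} 104 (2000).

\bibitem{bruinier}
J.~H.~Bruinier, \textit{Borcherds products on $\mathrm{O}(2,l)$ and Chern classes
of Heegner divisors}, Lecture Notes in Math. 1780, Springer, 2002.

\bibitem{bruinierkuss}
J.~H.~Bruinier and M.~Kuss, Eisenstein series attached to lattices and modular forms
on orthogonal groups, \textit{Manuscripta Math.} 106 (2001).

\bibitem{delignerapoport}
P.~Deligne and M.~Rapoport, Les sch\'emas de modules de courbes elliptiques,
in Lecture Notes in Math. 349, Springer, 1973.

\bibitem{eichlerzagier}
M.~Eichler and D.~Zagier, \textit{The theory of Jacobi forms}, Birkh\"auser, 1985.

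\bibitem{faltingschai}
G.~Faltings and C.-L.~Chai, \textit{Degeneration of abelian varieties}, Springer, 1990.

\bibitem{hill}
R.~Hill, Weights of modular forms on $\mathrm{SO}^{+}(2,l)$ and congruences between
Eisenstein series and cusp forms of half-integral weight on $\mathrm{SL}_{2}$,
arXiv:0707.2365.

\bibitem{katz}
N.~M.~Katz, $p$-adic properties of modular schemes and modular forms,
in Lecture Notes in Math. 350, Springer, 1973.

\bibitem{kramer}
J.~Kramer, An arithmetic theory of Jacobi forms in higher dimensions,
\textit{J. Reine Angew. Math.} 458 (1995).

\bibitem{mcgraw}
W.~J.~McGraw, The rationality of vector valued modular forms associated with
the Weil representation, \textit{Math. Ann.} 326 (2003).

\bibitem{nikulin}
V.~V.~Nikulin, Integral symmetric bilinear forms and some of their applications,
\textit{Math. USSR Izv.} 14 (1980).

\bibitem{omeara}
O.~T.~O'Meara, \textit{Introduction to quadratic forms}, Springer, 1963.

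\bibitem{richterraum}
O.~K.~Richter and M.~Westerholt-Raum, Sturm bounds for Siegel modular forms,
arXiv:1501.07733.

\bibitem{scheithauer}
N.~R.~Scheithauer, The Weil representation of $\mathrm{SL}_{2}(\mathbb{Z})$
and some applications, \textit{Int. Math. Res. Not.} (2009).

\bibitem{schwagenscheidt}
M.~Schwagenscheidt, Eisenstein series for the Weil representation, arXiv:1803.10550.

\bibitem{serre}
J.-P.~Serre, Formes modulaires et fonctions z\^eta $p$-adiques,
in Lecture Notes in Math. 350, Springer, 1973.

\bibitem{stromberg}
F.~Str\"omberg, Weil representations associated to finite quadratic modules,
arXiv:1108.0202.

\bibitem{sww}
K.~Sun, H.~Wang and B.~Williams, Singular automorphic products and BKM algebras,
arXiv:2609.15658.

\bibitem{wangwilliams}
H.~Wang and B.~Williams, Borcherds products of half-integral weight, arXiv:2007.00055.

\end{thebibliography}

\end{document}
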